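\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\IC}{\on{IC}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\tr}{\on{tr}}
\newcommand{\BC}{\mathbb C}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\newcommand{\fp}{\mathfrak p}
\newcommand{\chrho}{\check\rho}
\newcommand{\openX}{\mathring X}
\newcommand{\hl}{h^{\leftarrow}}
\newcommand{\hr}{h^{\rightarrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}

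\title[Horospherical quasimaps]
{Hecke operators on horospherical quasimaps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a connected reductive group $G$ over $\BC$ and an affine horospherical
$G$-variety $X$ with a dense orbit. Gaitsgory and Nadler determined how the
Hecke operators of $G$ act on the basic intersection cohomology sheaf of the
space of meromorphic quasimaps from a curve to $X$.

We give a short proof of their theorem. A rational gauge transformation trades
a modification at the pole point for modifications at points where the quasimap
is nondegenerate, and the latter define smooth correspondences. Over a finite
field, this reduces the theorem to the formula of Lusztig and Kato for the
Satake transform. Purity then gives the isomorphism of sheaves. Drinfeld's
compactifications are not used, and no stalk is computed.
\end{abstract}

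\maketitle

\section{Introduction}

Fix a connected reductive group $G$ over $\BC$ and a smooth projective connected
curve $C$. A $G$-variety is called horospherical when each of its stabilizers
contains a maximal unipotent subgroup. For an affine horospherical variety $X$
with a dense orbit, Gaitsgory and Nadler~\cite{GN1} consider the space $Z$ of
meromorphic quasimaps from $C$ to $X$, and decompose the Hecke transforms of
its basic intersection cohomology sheaf. This decomposition supplies the maximal
torus in their construction of the dual group of a spherical variety~\cite{GN2}.
Our purpose is to prove it by a direct argument on $Z$.

We begin by reviewing the original proof and the sources of the ideas used here.
Next we state the theorem and outline the argument. The introduction ends with
notation and with the general facts about Frobenius traces that we quote.

\subsection{Background}

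The prototype is a theorem of Braverman and Gaitsgory \cite[Theorem 3.1.4]{BG}
on Drinfeld's compactification $\overline{\Bun}_B$, with a pole allowed at one
point. It says that the Hecke operator of a representation $V$ of $\check G$
takes the intersection cohomology sheaf to the sum of its translates by the
weights of $V$. A parabolic subgroup $P$ gives two compactifications,
$\widetilde{\Bun}_P$ and $\overline{\Bun}_P$, and \cite[Theorem 4.1.5]{BG} is
the analogue for the first. Local counterparts of these two theorems were later
found by Gaitsgory~\cite{Ga} and by Dhillon and Lysenko~\cite{DL}.

The proof in \cite{GN1}, the only one we know of, starts from
\cite[Theorem 4.1.5]{BG}. It pushes that isomorphism forward to
$\overline{\Bun}_P$, separates off a class of irrelevant sheaves, and rules out
unwanted summands by a spectral sequence on each stratum. Along the way it uses
the description of the intersection cohomology of both compactifications
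\cite[Theorems 1.12 and 7.3]{BFGM}. The result is then carried to $Z$ by a base
change, an ind-finite map and a closed embedding.

We use none of these results, but we borrow several ideas. Cutting the Hecke
fiber into semi-infinite orbits is the method of \cite{BG} and \cite{GN1}.
Modifications at nondegenerate points are used to compare singularities in
\cite[Section 5]{BG}, and are developed in \cite{GN2} under the name of generic
Hecke correspondences. The principle that the trace function of an intersection
cohomology sheaf on a space of maps is local on the curve is that of Bouthier,
Ng\^o and Sakellaridis~\cite{BNS}; see also~\cite{SW}.
Proposition~\ref{propkey} below is an instance of it, and includes an analogue
of the cyclicity lemma of \cite[Section 5.2]{GN1}. Recovering a pure complex
from its traces is a standard technique. Our contribution is the observation
that one explicit correspondence suffices for the whole theorem.

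\subsection{Main result}

Let $X$ be an affine horospherical $G$-variety with dense orbit
$\openX\simeq G/S$. We do not assume that $X$ is normal or that $S$ is connected.
The normalizer $P$ of $S$ is parabolic, and $A=P/S$ is a torus
\cite[Satz 2.1]{Kn}. It acts on $X$ from the right (Lemma~\ref{lemaction}).
Let $M$ be the Levi quotient of $P$, let $S^0$ be the identity component of $S$,
and put $A_0=P/S^0$. Choose a maximal torus and a Borel subgroup
$T\subset B\subset P$. On coweight lattices, we obtain
$$
q:\Lambda_T\to\Lambda_{A_0}\subset\Lambda_A.
$$

A point of the ind-stack $Z$ is a triple $(c,\CP,\sigma)$, where $c\in C$,
$\CP$ is a $G$-bundle on $C$, and $\sigma$ is a generically nondegenerate section
of $\CP\times^G X$ over $C\setminus c$. Here a section is {\em nondegenerate} at
a point if it is regular there with value in $\openX$.
For $\kappa\in\Lambda_A$, the locally closed substack $Z^\kappa\subset Z$ is
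defined by asking that $\sigma$ be nondegenerate on $C\setminus c$, and that
$\sigma\cdot t^\kappa$ be nondegenerate at $c$, where $t$ is a local equation of
$c$. Let $\IC_Z^{\leq\kappa}$ be the intersection cohomology sheaf of its closure.
For a dominant coweight $\lambda$, let $H^\lambda_G$ be the Hecke operator
recalled in Section~\ref{sechecke}.

\begin{thm}[Gaitsgory--Nadler]\label{thmmain}
Every dominant coweight $\lambda$ admits an isomorphism
$$
H^\lambda_G(\IC_Z^{\leq0})\simeq
\bigoplus_{\kappa\in\Lambda_{A_0}}\
\bigoplus_{\mu\in\Lambda_T,\ q(\mu)=\kappa}
\IC_Z^{\leq\kappa}\otimes
\Hom_{\check T}(V^\mu_{\check T},V^\lambda_{\check G})
[\langle2\chrho_M,\mu\rangle].
$$
\end{thm}

Both sides are pure, so it is enough to compare traces of Frobenius over finite
fields. The trace of the left side at a point $z$ is a sum over the modifications
of $z$ at $c$. Each of them is given by an element $ut^{-\mu}$ with $u$ unipotent,
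and we may take this element to be a rational function on $C$. Undoing it by a
gauge transformation multiplies $\sigma$ by $t^{q(\mu)}$, and moves the
modification to points where $\sigma$ is nondegenerate. Modifications at such
points do not affect singularities. So, up to a shift, the stalk of
$\IC_Z^{\leq0}$ at the modified point is the stalk of $\IC_Z^{\leq q(\mu)}$ at $z$.
What remains of the sum is a Satake transform.

\subsection{Notation}

Let $U$ be the unipotent radical of $B$, and $\fp$ the Lie algebra of $P$.
The sums of the positive roots of $G$ and $M$ are $2\chrho_G$ and $2\chrho_M$,
and the longest elements of their Weyl groups are $w_0$ and $w_0^M$.
The irreducible representations of the dual groups are written
$V^\lambda_{\check G}$ and $V^\mu_{\check T}$, and $m_\lambda(\mu)$ is the
multiplicity of the second in the first. For a coweight $\mu$ and an invertible
function $t$, we put $t^\mu=\mu(t)$.

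Over a finite field $k$, sheaves have coefficients in $\Ql$. We fix a square root
of the characteristic, and set $\CF\{n\}=\CF[n](n/2)$ and $v=-|k|^{1/2}$. Writing
$\tr\CF$ for the trace of geometric Frobenius, as a function on $k$-points, we have
$$
\tr(\CF\{n\})=v^{-n}\tr\CF.
$$
Over $\BC$, the symbol $\{n\}$ means $[n]$. For a smooth locally closed substack
$Y^\circ$ of a given stack, $\IC(Y^\circ)$ is the intermediate extension of
$\Ql\{\dim Y^\circ\}$, the dimension being a locally constant function.

\subsection{Bundles and Hecke correspondences}\label{sechecke}

Put $\CO=k[[t]]$ and $\CK=k((t))$, where $k$ is $\BC$ or a finite field. Let
$\Gr=G(\CK)/G(\CO)$ be the affine Grassmannian, $\Gr^\lambda$ the $G(\CO)$-orbit
of $t^\lambda$, and $\CA^\lambda=\IC(\Gr^\lambda)$.

Let $\CH$ classify pairs $z,z'\in Z$ with the same pole point $c$, together with
an isomorphism between them over $C\setminus c$. Its projections $\hl$ and $\hr$
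give $z$ and $z'$. Sections $e$ and $e'$ of the two bundles over the formal disk
at $c$ are related by $e=e'g$ with $g\in G(\CK)$. The double coset of $g$ is the
{\em position} of $z$ relative to $z'$. The Hecke operator is
$$
H^\lambda_G(\CF)=\hl_!(\CA^\lambda\,\widetilde\boxtimes\,\CF),
$$
where $\CA^\lambda\,\widetilde\boxtimes\,\CF$ is the tensor product of
$(\hr)^*\CF$ with the pullback of $\CA^\lambda$ by the relative position.

The signs in the labelling of positions and of the $Z^\kappa$ are implicit in
\cite{GN1}. The case $G=X=T$ forces them to be matched as they are here.
Reversing both gives an equivalent theorem: replace $\lambda$ by $-w_0\lambda$
and $\mu$ by $-w_0^M\mu$.

Now let $k$ be finite and $G$ split, and put $a_\lambda=\tr\CA^\lambda$. By the
Iwasawa decomposition, $\Gr(k)$ is the disjoint union of the sets
$O_\mu=U(\CK)t^\mu G(\CO)/G(\CO)$. The formula of Lusztig and Kato~\cite{Lu,Ka}
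(see also \cite[Introduction and Th\'eor\`eme 3.1]{NP}) states that the sum of
$a_\lambda$ over $O_\mu$ is $v^{\langle2\chrho_G,\mu\rangle}m_\lambda(\mu)$.
Since $a_\lambda(g^{-1})=a_{-w_0\lambda}(g)$, we may write it as
\begin{equation}\label{eqsatake}
\sum_{g\in O_{-\mu}}a_\lambda(g^{-1})
=v^{-\langle2\chrho_G,\mu\rangle}\,m_\lambda(\mu).
\end{equation}

\subsection{Weights}

Let $R\subset\BC$ be a finitely generated ring containing $1/\ell$, and let $Y$
be a separated $R$-scheme of finite type. A proper map $f:Y'\to Y$ and an open
subscheme $Y^\circ\subset Y'$ smooth over $R$ define a complex $f_*\IC(Y^\circ)$
on $Y_k$, for every field $k$ over $R$. By a {\em pure family} on $Y$ we mean a
finite direct sum of shifts $\{n\}$ of such collections. The next lemma is
well known.

\begin{lem}\label{lempure}
If two pure families on $Y$ have the same trace function over every finite field
over $R$, then they are isomorphic over $\BC$.
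\end{lem}

\begin{proof}
Over a finite field $k$, both complexes are pure of weight zero
\cite[5.3.2, 5.1.14]{BBD}. Their traces agree over all finite extensions, so they
have the same class in the Grothendieck group \cite[Th\'eor\`eme 1.1.2]{Lau}.
The $i$th perverse cohomology of either one is pure of weight $i$
\cite[5.4.4]{BBD}, so this class determines the simple constituents in each
degree. Over $\bar k$, a pure complex is the direct sum of its shifted simple
constituents \cite[5.3.8, 5.4.5]{BBD}. Hence the two complexes are isomorphic
over $\bar k$.

Now apply the specialization principle \cite[6.1.8--6.1.10]{BBD}. For a suitable
finite residue field $k$ of an enlargement of $R$, it gives an equivalence between
full subcategories of $D^b_c(Y_\BC)$ and $D^b_c(Y_{\bar k})$ that respects any
prescribed finite list of direct images and intermediate extensions of constant
sheaves. It therefore carries our isomorphism to $Y_\BC$.
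\end{proof}

Over $\BC$, we pass to the classical topology and to complex coefficients by
\cite[6.1.2]{BBD} and a field isomorphism $\Ql\simeq\BC$.

\section{Affine horospherical $G$-varieties}

\subsection{Action of the torus}

Only one property of the embedding $\openX\subset X$ matters to us.

\begin{lem}\label{lemaction}
The right action of $A$ on $G/S$ extends to $X$.
\end{lem}

\begin{proof}
We have $\BC[G/S]=\bigoplus_V V^*\otimes V^S$, where $V$ runs over the irreducible
representations of $G$. As $U\subset S$, each $V^S$ has dimension at most one.
Thus $A$ acts on each isotypic component by a character, and so it preserves the
$G$-submodule $\BC[X]$.
\end{proof}

In particular, $X$ is a closed invariant subvariety of a representation of
$G\times A$.

\subsection{Integral model}

Choose a finitely generated ring $R\subset\BC$, containing $1/\ell$, over which
all of our data are defined. Precisely, we ask that over $R$ the curve $C$ be
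smooth and projective with geometrically connected fibers; that
$T\subset B\subset P\subset G$, $A_0$ and $A$ be split; that $P\to A_0$ and
$A_0\to A$ be smooth and surjective; and that $X$ be a closed invariant subscheme
of a representation of $G\times A$, containing $G/S$ equivariantly as an open
subscheme. The group $S=\ker(P\to A)$ is then smooth.

From now on, finite fields are fields over $R$. The definitions of $Z$ and
$Z^\kappa$ make sense over $R$ and commute with base change.

\section{Ind-stacks}

\subsection{Ind-stack associated to $X$}\label{secZ}

We may regard $\sigma$ as a section of a vector bundle. Bounding the order of its
pole presents $Z$ as a union of closed substacks, each quasi-affine and of finite
type over $C\times\Bun_G$. One of them contains the closed substack
$$
Q^\kappa=\{(c,\CP,\sigma)\in Z:\ \sigma\cdot t^\kappa\text{ is regular at }c\}.
$$
So $Q^\kappa$ is an algebraic stack locally of finite type, and $Z^\kappa$ is open
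in it.

For a field-valued point $(c,\CP,\sigma)$ of $Z$, the projection $G/S\to G/P$
turns $\sigma$ into a rational section of $\CP/P$. This section extends over $C$,
and gives a reduction $\CP_P$ of $\CP$ to $P$. Let $\fp_\CP$ be the adjoint vector
bundle of $\CP_P$.

\begin{lem}\label{lemdim}
The stack $Z^\kappa$ is smooth over $R$. Its relative dimension at
$(c,\CP,\sigma)$ is $1-\chi(\CO_C)\dim S-\deg\fp_\CP$.
\end{lem}

\begin{proof}
We have $Z^\kappa=C\times_{\Bun_A}\Bun_P$, where $c\in C$ is sent to the
modification of the trivial $A$-bundle in position $t^\kappa$ at $c$.
The map $\Bun_P\to\Bun_A$ of smooth stacks is smooth, because $\fp\to\on{Lie}A$ is
surjective and $H^1$ is right exact on a curve. The dimension is given by
Riemann--Roch.
\end{proof}

Thus $\IC_Z^{\leq\kappa}=\IC(Z^\kappa)$. We take this as the definition over
finite fields.

\subsection{Stacks associated to a modification}\label{secW}

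Here and in Section~\ref{secmaps}, we work over a finite field $k$, and fix
$z=(c_0,\CP,\sigma)\in Z(k)$. Let $F=k(C)$. Let $\Sigma\subset C$ be the finite
set consisting of $c_0$ and the points where $\sigma$ is degenerate.

\begin{lem}
The bundle $\CP_P$ has a section $e$ on a neighborhood of $\Sigma$.
\end{lem}

\begin{proof}
For a split connected reductive group, every bundle on a smooth projective curve
over a finite field is generically trivial. (This is the fact behind Weil's adelic
description of $\Bun_G(k)$; see \cite[Remarques 8.21 and 12.13]{Laf}.)
Since $G(F)\to(G/P)(F)$ is onto, $\CP_P$ is generically trivial too. Its generic
fiber is thus a smooth rational variety, and satisfies weak approximation.
By the theorems of Lang and Hensel, $\CP_P$ has a section over the completed local
ring at each point of $\Sigma$. Take $e$ close to these sections.
\end{proof}

Fix $e$, and fix $t\in F$ which has a simple zero at $c_0$ and is a unit on
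$\Sigma\setminus c_0$. These identify the fiber of $\hl$ over $z$ with $\Gr$.
The point $g$ corresponds to $z_g=(c_0,\CP_g,\sigma)$, where $\CP_g$ agrees with
$\CP$ away from $c_0$ and has $eg$ as a section over the formal disk at $c_0$.

Now fix $\mu\in\Lambda_T$ and a point of $O_{-\mu}$, and put
$$
\kappa=q(\mu),\qquad n=\langle2\chrho_G-2\chrho_M,\mu\rangle.
$$
By weak approximation for the affine space $U$, our point is represented by
$$
g=ut^{-\mu},\qquad\text{with $u\in U(F)$ regular on $\Sigma\setminus c_0$.}
$$

The pole point varies in $Z$, so we let $g$ vary with it. Choose an open
neighborhood $C'$ of $\Sigma$ such that $e$ and $t$ are regular on $C'$, while $u$
and $t^{-1}$ are regular on $C'\setminus c_0$. Consider the rational function
$$
\tau(c,x)=t(x)-t(c)\qquad\text{on }C'\times C.
$$
Write its divisor of zeros as $\Delta+D'$, where $\Delta$ is the diagonal, and set
$$
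D=D'+C'\times(C\setminus C').
$$
This divisor is finite and flat over $C'$, and its fiber $D_{c_0}$ misses $\Sigma$.
Hence there is an open neighborhood $C''\subset C'$ of $c_0$ such that $D_c$ misses
both $c$ and $\Sigma$, for all $c\in C''$.

Let $\gamma$ be the rational automorphism of the pullback of $\CP_P$ to
$C''\times C$ defined by $\gamma(e)=e\,u\tau^{-\mu}$. It is regular outside of $D$,
$\Delta$ and $C''\times c_0$. In the trivialization $e$, the section $\sigma$
generically takes values in $P/S=A$, and the image of $u\tau^{-\mu}$ in $A$ is
$\tau^{-\kappa}$. Therefore
\begin{equation}\label{eqgauge}
\gamma^{-1}(\sigma)=\sigma\cdot\tau^\kappa.
\end{equation}

Let $(c,\CE,s)$ be a point of $Z$ over an affine scheme $\CS$, with
$c\in C''(\CS)$. Let $D_c\subset\CS\times(C\setminus c_0)$ be the pullback of $D$.
For $N\geq1$, an {\em $N$-framing} is an isomorphism
$$
\eps:\CP|_{ND_c}\xrightarrow{\sim}\CE|_{ND_c}
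\qquad\text{such that }\eps(\sigma)=s.
$$
We allow $N=\infty$, in which case $ND_c$ stands for the spectrum $\widehat D_c$
of the completed ring of functions along $D_c$. For $\nu\in\Lambda_A$, let
$W_N^\nu$ be the stack of $N$-framed points of $Q^\nu$.

\section{Maps}\label{secmaps}

We now construct a pair of smooth maps
$$
Q^\kappa\xleftarrow{\ \pi\ }W_N^\kappa\xrightarrow{\ \pi'\ }Q^0
$$
which relates $z$ to $z_g$.

\subsection{The map $\pi:W_N^\nu\to Q^\nu$}

This map forgets the framing.

\begin{prop}\label{proppi}
The map $\pi$ is representable and smooth for finite $N$, and formally smooth for
$N=\infty$. Over an affine scheme, every $N$-framing extends to an
$\infty$-framing.
\end{prop}

\begin{proof}
The section $\sigma$ is nondegenerate along $D_c$. So $\pi$ factors through the
open substack where $c\in C''$ and $s$ is nondegenerate along $D_c$. There,
$\sigma$ and $s$ define $S$-bundles on $\widehat D_c$. Their scheme of isomorphisms
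$I\to\widehat D_c$ is smooth and affine, and an $N$-framing is a section of $I$
over $ND_c$.

For finite $N$, the fiber of $\pi$ over $\CS$ is thus the Weil restriction of $I$
along the finite locally free map $ND_c\to\CS$, which is smooth. The other
assertions follow from the infinitesimal lifting property of $I$. We apply it to
the square-zero extension of $\widehat D_c$ induced by one of $\CS$, and to the
successive thickenings of $ND_c$.
\end{proof}

\subsection{The map $\Phi:W_\infty^\kappa\to W_\infty^0$}

Given $(c,\CE,s,\eps)\in W^\kappa_\infty(\CS)$, consider the isomorphism
$\eps'=\eps\circ\gamma^{-1}$ from $\CP$ to $\CE$ over
$\widehat D_c\setminus D_c$. By Beauville--Laszlo gluing~\cite{BL}, there is a
unique modification $\CE'$ of $\CE$ along $D_c$ for which $\eps'$ extends to an
isomorphism $\CP\to\CE'$ over $\widehat D_c$. Define
$$
\Phi(c,\CE,s,\eps)=(c,\CE',s\cdot\tau^\kappa,\eps').
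$$

\begin{prop}\label{propPhi}
This formula defines an isomorphism $\Phi:W_\infty^\kappa\to W_\infty^0$ with the
following properties.

(1) A point $w$ lies over $Z^\kappa$ if and only if $\Phi(w)$ lies over $Z^0$. In
that case, the dimensions at the underlying points satisfy
$\dim Z^\kappa-\dim Z^0=n$.

(2) We have $z\in Q^\kappa$ if and only if $z_g\in Q^0$. In that case,
$\Phi(z,\on{id})$ lies over $z_g$.
\end{prop}

\begin{proof}
Away from $D_c$, the function $\tau$ is an equation of the graph of $c$. Hence
$s\cdot\tau^\kappa$ is regular there, by the definition of $Q^\kappa$. By
\eqref{eqgauge}, we have $\eps'(\sigma)=s\cdot\tau^\kappa$. So this section extends
nondegenerately across $D_c$, and $\eps'$ is a framing. The same construction, with
$\gamma$ and $\tau^{-\kappa}$ in place of $\gamma^{-1}$ and $\tau^\kappa$, gives the
inverse of $\Phi$.

(1) Both conditions say that $s\cdot\tau^\kappa$ is nondegenerate away from $D_c$.
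To compare dimensions, take $w$ over a field. The bundles $\CE_P$ and $\CE'_P$
agree away from $D_c$, and over $\widehat D_c$ they are $\eps(\CP_P)$ and
$\eps\gamma^{-1}(\CP_P)$. Now $\gamma^{-1}$ acts on $\det\fp_\CP$ by $\tau^n$. The
function $\tau(c,\cdot)$ has total order $-1$ along $D_c$, since elsewhere its
divisor is $c$. Thus $\deg\fp_{\CE'}=\deg\fp_\CE+n$, and we apply
Lemma~\ref{lemdim}.

(2) Form $\CE'$ from $c=c_0$, $\CE=\CP$ and $\eps=\on{id}$, and regard
$\gamma^{-1}$ as a rational map $\CP_g\to\CE'$. It is regular away from $c_0$ and
$D_{c_0}$. At $c_0$ it sends $eg$ to $e$, and along $D_{c_0}$ it equals $\eps'$.
So it is an isomorphism, and \eqref{eqgauge} gives
$z_g\simeq(c_0,\CE',\sigma\cdot t^\kappa)$. Both claims follow.
\end{proof}

\subsection{The map $\pi':W_N^\kappa\to Q^0$}

It remains to pass to a finite level.

\begin{prop}\label{proppiprime}
For large finite $N$, the composition $\pi\circ\Phi:W^\kappa_\infty\to Q^0$ factors
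through a smooth map $\pi':W_N^\kappa\to Q^0$.
\end{prop}

\begin{proof}
Fix a faithful representation of $G$. Let $m$ bound the poles of $\gamma^{\pm1}$
along $D$ in the associated vector bundle, and take $N>2m$. Two $\infty$-framings
which agree on $ND_c$ have the form $\eps$ and $\eps h$, with $h\equiv1$ modulo
$ND_c$. The resulting gluing maps differ by $\gamma h\gamma^{-1}$, and
$$
\gamma h^{\pm1}\gamma^{-1}=1+\gamma(h^{\pm1}-1)\gamma^{-1}
$$
is regular on $\widehat D_c$. So they define the same modification $\CE'$. Since
every $N$-framing extends, we obtain $\pi'$.

Both stacks are locally of finite type, so it is enough to show that $\pi'$ is
formally smooth. Let $\CS_0\subset\CS$ be a square-zero extension of affine schemes,
and suppose we are given compatible points of $W_N^\kappa(\CS_0)$ and $Q^0(\CS)$.
Lift the first to $W^\kappa_\infty(\CS_0)$. By Proposition~\ref{proppi},
$\pi\circ\Phi$ is formally smooth, so the lift extends to a point of
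$W^\kappa_\infty(\CS)$ over the second. Its image in $W^\kappa_N(\CS)$ is the
required point.
\end{proof}

\section{Convolution}

\subsection{Convolution over a finite field}

Let $k$ be finite, and put $f_\kappa=\tr\IC_Z^{\leq\kappa}$.

\begin{prop}\label{propkey}
Let $z\in Z(k)$, and choose $e$ and $t$ as in Section~\ref{secW}. For all
$\mu\in\Lambda_T$ and $g\in O_{-\mu}$, we have
$$
f_0(z_g)=v^{\langle2\chrho_G-2\chrho_M,\mu\rangle}\,f_{q(\mu)}(z).
$$
\end{prop}

\begin{proof}
We keep the notation of Section~\ref{secmaps}. If $z\notin Q^\kappa$, both sides
vanish by Proposition~\ref{propPhi}(2). Otherwise, $(z,\on{id})$ is a $k$-point of
$W_N^\kappa$ which $\pi$ sends to $z$ and $\pi'$ sends to $z_g$.

Let $r$ and $r'$ be the relative dimensions of $\pi$ and $\pi'$. They are locally
constant functions. By Proposition~\ref{propPhi}(1), the open substack
$W^\circ=\pi^{-1}(Z^\kappa)$ equals $(\pi')^{-1}(Z^0)$, and $r'-r=n$ on $W^\circ$,
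hence on its closure. Intermediate extension commutes with smooth pullback, so
$$
\pi^*\IC_Z^{\leq\kappa}\{r\}\simeq\IC(W^\circ)\simeq(\pi')^*\IC_Z^{\leq0}\{r'\}.
$$
Thus $(\pi')^*\IC_Z^{\leq0}\simeq\pi^*\IC_Z^{\leq\kappa}\{-n\}$. Take traces at
$(z,\on{id})$.
\end{proof}

\begin{thm}\label{thmtrace}
For every dominant coweight $\lambda$, we have
$$
\tr H^\lambda_G(\IC_Z^{\leq0})=
\sum_{\mu\in\Lambda_T}m_\lambda(\mu)\,
v^{-\langle2\chrho_M,\mu\rangle}\,f_{q(\mu)}.
$$
\end{thm}

\begin{proof}
Apply the Grothendieck trace formula to the fiber of $\hl$ over $z\in Z(k)$. The
position of $z$ relative to $z_g$ is $g^{-1}$. So the value of the left side at
$z$ is
$$
\sum_\mu\sum_{g\in O_{-\mu}}a_\lambda(g^{-1})f_0(z_g)
=\sum_\mu v^{\langle2\chrho_G-2\chrho_M,\mu\rangle}f_{q(\mu)}(z)
\sum_{g\in O_{-\mu}}a_\lambda(g^{-1}),
$$
by Proposition~\ref{propkey}. Now substitute \eqref{eqsatake}.
\end{proof}

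\subsection{Convolution over $\BC$}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We must compare
$$
\CF_1=H^\lambda_G(\IC_Z^{\leq0})
\qquad\text{and}\qquad
\CF_2=\bigoplus_\mu
\IC_Z^{\leq q(\mu)}\{\langle2\chrho_M,\mu\rangle\}^{\oplus m_\lambda(\mu)}.
$$
Let $\overline\CH\subset\CH$ be the closed substack where $z'\in Q^0$ and the
position lies in the closure of $\Gr^\lambda$. The map $\hl$ is projective on it.
Let $\CH^\circ\subset\overline\CH$ be the smooth open substack where $z'\in Z^0$
and the position lies in $\Gr^\lambda$. Locally in the smooth topology,
$\hr:\overline\CH\to Q^0$ is a product. Hence $\CF_1=\hl_*\IC(\CH^\circ)$.

{\em Step 1.}
Let $\CU$ be a quasi-compact open substack of $\Bun_G$ over $\BC$. Adding a
sufficiently deep level structure gives a quasi-projective scheme $Y_0$, which is a
torsor over $\CU$ for a connected group (see, for example, \cite[Lemma 3.1]{Va}).
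After enlarging $R$, we may assume that $Y_0$ is a quasi-projective $R$-scheme with
a smooth map to $\Bun_G$.

Choose one of the closed substacks $Z'\subset Z$ of Section~\ref{secZ}, large
enough to contain $\hl(\overline\CH)$ and the finitely many $Q^{q(\mu)}$ with
$m_\lambda(\mu)\neq0$. The pullbacks of $\CF_1$ and $\CF_2$ to
$Y=Y_0\times_{\Bun_G}Z'$ are pure families. By Theorem~\ref{thmtrace} and
Lemma~\ref{lempure}, they are isomorphic over $\BC$.

{\em Step 2.}
We now work over $\BC$. Up to a shift, pullback from $Z'|_\CU$ to $Y$ is fully
faithful on perverse sheaves, and its image is closed under subquotients
\cite[4.2.5, 4.2.6]{BBD}.

The complex $\CF_2$ is a locally finite direct sum of shifted simple perverse
sheaves. By the decomposition theorem, so is $\CF_1$. Indeed, the semisimplicity of
its perverse cohomology and the relative hard Lefschetz theorem for the determinant
line bundle \cite[6.2.5, 6.2.10]{BBD} can be checked on the schemes $Y$, and the
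splitting is a formal consequence of the latter~\cite{De}.

The multiplicity of a simple perverse sheaf in a given degree can be read off on
$Y$, for any $\CU$ over which that sheaf is nonzero. By Step 1, these multiplicities
are the same for $\CF_1$ and $\CF_2$. Hence $\CF_1\simeq\CF_2$.
\end{proof}

\section{Complements}

The application in \cite{GN2} uses a variant of the theorem, stated in
\cite[Section 6]{GN1}. The covering $G/S^0\to G/S$ gives each quasimap a
$\pi_0(S)$-bundle over its nondegenerate locus. Let ${}'Z\subset Z$ consist of the
quasimaps for which this bundle is geometrically trivial, and put
${}'Z^\kappa={}'Z\cap Z^\kappa$. Modifications at the pole point preserve ${}'Z$.

\begin{thm}
Theorem~\ref{thmmain} remains true with ${}'Z$ in place of $Z$.
\end{thm}

\begin{proof}
The right action of $A_0$ on $G/S$ lifts to $G/S^0$. So multiplying a section by a
rational map to $A_0$ does not change its $\pi_0(S)$-bundle.

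It follows that for $\kappa\in\Lambda_{A_0}$, the $\pi_0(S)$-bundle of a point of
$Z^\kappa$ extends over all of $C$. Geometric triviality of a finite \'etale torsor
is locally constant in a smooth proper family, so ${}'Z^\kappa$ is open and closed
in $Z^\kappa$, over $R$. It also follows that $\Phi$ matches the preimages of
${}'Z^\kappa$ and ${}'Z^0$.

The proofs of the preceding section therefore apply word for word to the sheaves
$\IC({}'Z^\kappa)$ on $Z$. By base change, restriction to ${}'Z$ commutes with
$H^\lambda_G$.
\end{proof}

\begin{thebibliography}{BFGM}

\bibitem[BL]{BL} A.~Beauville and Y.~Laszlo, {\em Un lemme de descente},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 320} (1995), 335--340.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne,
{\em Faisceaux pervers}, Ast\'erisque {\bf 100} (1982), 5--171.

\bibitem[BNS]{BNS} A.~Bouthier, B.~C.~Ng\^o and Y.~Sakellaridis,
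{\em On the formal arc space of a reductive monoid},
Amer. J. Math. {\bf 138} (2016), 81--108.

\bibitem[BFGM]{BFGM} A.~Braverman, M.~Finkelberg, D.~Gaitsgory and I.~Mirkovi\'c,
{\em Intersection cohomology of Drinfeld's compactifications},
Selecta Math. {\bf 8} (2002), 381--418.

\bibitem[BG]{BG} A.~Braverman and D.~Gaitsgory, {\em Geometric Eisenstein series},
Invent. Math. {\bf 150} (2002), 287--384.

\bibitem[De]{De} P.~Deligne, {\em Th\'eor\`eme de Lefschetz et crit\`eres de
d\'eg\'en\'erescence de suites spectrales},
Publ. Math. IH\'ES {\bf 35} (1968), 107--126.

\bibitem[DL]{DL} G.~Dhillon and S.~Lysenko, {\em Semi-infinite parabolic IC-sheaf},
arXiv:2310.06386.

\bibitem[Ga]{Ga} D.~Gaitsgory, {\em The semi-infinite intersection cohomology sheaf},
Adv. Math. {\bf 327} (2018), 789--868.

\bibitem[GN1]{GN1} D.~Gaitsgory and D.~Nadler,
{\em Hecke operators on quasimaps into horospherical varieties},
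arXiv:math/0411266.

\bibitem[GN2]{GN2} D.~Gaitsgory and D.~Nadler,
{\em Spherical varieties and Langlands duality},
Mosc. Math. J. {\bf 10} (2010), 65--137.

\bibitem[Ka]{Ka} S.~Kato, {\em Spherical functions and a $q$-analogue of Kostant's
weight multiplicity formula}, Invent. Math. {\bf 66} (1982), 461--468.

\bibitem[Kn]{Kn} F.~Knop, {\em Weylgruppe und Momentabbildung},
Invent. Math. {\bf 99} (1990), 1--23.

\bibitem[Laf]{Laf} V.~Lafforgue, {\em Chtoucas pour les groupes r\'eductifs et
param\'etrisation de Langlands globale},
J. Amer. Math. Soc. {\bf 31} (2018), 719--891.

\bibitem[Lau]{Lau} G.~Laumon, {\em Transformation de Fourier, constantes
d'\'equations fonctionnelles et conjecture de Weil},
Publ. Math. IH\'ES {\bf 65} (1987), 131--210.

\bibitem[Lu]{Lu} G.~Lusztig, {\em Singularities, character formulas, and a
$q$-analog of weight multiplicities}, Ast\'erisque {\bf 101--102} (1983), 208--229.

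\bibitem[NP]{NP} B.~C.~Ng\^o and P.~Polo, {\em R\'esolutions de Demazure affines et
formule de Casselman--Shalika g\'eom\'etrique},
J. Algebraic Geom. {\bf 10} (2001), 515--547.

\bibitem[SW]{SW} Y.~Sakellaridis and J.~Wang,
{\em Intersection complexes and unramified $L$-factors},
J. Amer. Math. Soc. {\bf 35} (2022), 799--910.

\bibitem[Va]{Va} Y.~Varshavsky, {\em Moduli spaces of principal $F$-bundles},
Selecta Math. {\bf 10} (2004), 131--166.

\end{thebibliography}

\end{document}
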